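\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\RCSP}{\mathrm{RCSP}}

\begin{document}
\title{Partial Solutions and Infinite Subsets of Random Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every computable infinite bipartite graph has an infinite set of vertices that is monochromatic in some proper $2$-coloring and computes no infinite subset of a Martin-L\"of random set. The Ramsey-type $2$-coloring principle implies neither DNR nor Ramsey-type Weak K\"onig's Lemma (RWKL), which answers questions of Bienvenu, Patey and Shafer. More generally, we study the corresponding principle for the constraint satisfaction problem of any finite structure. It is provable in RCA$_0$ iff the structure has width $1$, it implies DNR iff the structure does not have bounded width, and it implies RWKL iff the structure lies on the NP-complete side of the Bulatov--Zhuk dichotomy.
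\end{abstract}

\section{Introduction}

In Reverse Mathematics \cite{Simpson}, Ramsey-type Weak K\"onig's Lemma (RWKL) says that for each infinite binary tree there is an infinite set $H$ such that arbitrarily long strings in the tree are constant on $H$. So it provides an infinite subset of a path, or of the complement of a path, without providing the path. Kjos-Hanssen \cite{KH} studied infinite subsets of Martin-L\"of random sets in order to learn whether Stable Ramsey's Theorem for Pairs (SRT$^2_2$) implies Weak K\"onig's Lemma (WKL) or Weak Weak K\"onig's Lemma (WWKL). Liu \cite{Liu12,Liu15} later showed that it implies neither, while Flood \cite{Flood} showed that it does imply RWKL.

The infinite subsets of random sets mark a lower level of this kind of compactness. By \cite{KH} and Greenberg and Miller \cite{GM}, an oracle computes such a subset iff it computes a diagonally non-recursive function. Bienvenu, Patey and Shafer \cite{BPS} showed that the principle DNR, which asserts that such functions exist relative to every set, is equivalent to RWKL for trees of positive measure. They also introduced RCOLOR$_k$: each infinite graph whose finite subgraphs are $k$-colorable has an infinite set $H$ of vertices such that each finite subgraph has a $k$-coloring that is constant on $H$. They proved that RCOLOR$_3$ is equivalent to RWKL over the base system RCA$_0$, and that WWKL does not imply RCOLOR$_2$. They asked whether
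\begin{quote}
$(*)$ RCOLOR$_2$ implies RWKL,
\end{quote}
or at least
\begin{quote}
$(**)$ RCOLOR$_2$ implies DNR.
\end{quote}
Both are listed as open in the December 2024 update of Patey's survey \cite{PateyQ}.

We show that $(*)$ and $(**)$ are false, and determine what it is about $2$-coloring that makes them false. Coloring with $k$ colors is the constraint satisfaction problem of the complete graph $K_k$. Every finite structure $\D$ has such a problem, and with it a Ramsey-type principle $\RCSP(\D)$ (Definition \ref{rcsp}). Our main result, Theorem \ref{Main}, is the following.
\begin{quote}
$\RCSP(\D)$ is provable in RCA$_0$ iff $\D$ has width $1$. It implies DNR iff $\D$ does not have bounded width. It implies RWKL iff $\D$ has no weak near-unanimity polymorphism.
\end{quote}
These three dividing lines come from complexity theory. Width $1$ means that the finite instances are solved by arc consistency, and bounded width that they are solved by local consistency checking. By Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}, the problem is in P if there is a weak near-unanimity polymorphism, and it is NP-complete otherwise. Horn satisfiability, $2$-coloring, linear equations over a finite field, and $3$-coloring represent the four resulting classes.

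The closest earlier work is that of Patey \cite{PateyS}, who sorted the Ramsey-type principles for two-element structures into finitely many classes and left open whether the classes are distinct. Bienvenu et al.\ \cite{BPS} and Flood and Towsner \cite{FT} separated DNR from RWKL. In set theory without choice, K\'atay, T\'oth and Vidny\'anszky \cite{KTV} found that the strength of the full compactness theorem for $\D$ detects the last of the three lines.

The main work lies in the non-implications. We build a $\Pi^0_1$ class for which even finite partial solutions cannot be produced at random, and then a notion of forcing that adds no such ability. Universal algebra shows that randomness and this forcing together solve every tractable problem, and that the forcing alone suffices under bounded width.

\begin{rem}
Total solutions do not show these differences. For each $k\ge 2$, the statement that a graph is $k$-colorable whenever its finite subgraphs are is equivalent to WKL (Hirst \cite{Hirst}).
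\end{rem}

\section{Some probability}

An \emph{$n$-distribution} is a finitely supported, rational-valued probability distribution on the partial functions $p$ from $\omega$ to $\{0,1\}$ whose domain has $n$ elements. It is a finite object, and we identify it with its code. A \emph{sampler} is a sequence $(\mu_n)_{n<\omega}$ where each $\mu_n$ is an $n$-distribution. For a class $Q\subseteq 2^\omega$, let
$$Q[\mu]=\mu\{p: p\text{ extends to a member of }Q\}.$$

\begin{lem}\label{Q}
There is a nonempty $\Pi^0_1$ class $Q$ such that $\inf_n Q[\mu_n]=0$ for each computable sampler $(\mu_n)$.
\end{lem}
\begin{proof}
Define positive integers $t_e,r_e,k_e$ recursively. Let $t_e=2^e(1+\sum_{i<e}k_i)$ and $r_e=t_e^{\,e}$, and let $k_e$ be least such that
$$r_e\left(1-\frac1{2r_e}\right)^{k_e}\le 2^{-e}.$$
Requirement $e$ acts at most once. When it does, it chooses a finite set $V_e$, a partition of $V_e$ into $r_e$ labeled and possibly empty \emph{cells}, and a function $c_e:V_e\to\{0,1\}$. Until then $V_e=\varnothing$. We let $Q$ consist of those $X$ that, for each $e$ that acts, agree with $c_e$ on at least one whole cell of $e$. All cells of $e$ are initially \emph{reserved}, but requirements $i<e$ may later cancel reservations.

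Requirement $e$ waits until the $e$th partial computable function $\varphi_e$ returns an $n$-distribution on input $n$, where $n$ is the current value of $k_e+|\bigcup_{i<e}V_i|$. One requirement acts at a time, as follows.
\begin{enumerate}
\item Restrict each $p$ in the support of $\varphi_e(n)$ to $k_e$ points outside $\bigcup_{i<e}V_i$. This gives a $k_e$-distribution $\mu$ with $Q[\varphi_e(n)]\le Q[\mu]$.
\item For each $j>e$ that has already acted, divide the reserved cells of $j$ into $t_j$ groups of equal size. The domain of each $p$ meets at most $k_e$ groups, so some group is met with $\mu$-probability at most $k_e/t_j\le 2^{-j}$. Keep only this group reserved.
\item Call $p$ in the support of $\mu$ \emph{free} if its domain misses all cells still reserved by requirements $j>e$. The $p$ that are not free have total probability at most $2^{-e}$. Let $V_e$ be the union of the domains of the free $p$.
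\item Say that $p$ \emph{survives} if some cell of $e$ contains no point where $p$ and $c_e$ disagree. If each point of $V_e$ receives its cell and its $c_e$-value uniformly and independently, then each free $p$ survives with probability at most $r_e(1-1/(2r_e))^{k_e}\le 2^{-e}$. So by finite search we can choose the cells and $c_e$ so that the surviving free $p$ have $\mu$-probability at most $2^{-e}$.
\end{enumerate}

The reservations of $j$ are cut at most $j$ times. Hence the division in step 2 is possible, and some cell of $j$ stays reserved forever. By steps 1 and 3, this cell is disjoint from $V_i$ for all $i<j$. Choosing such a cell for each $j$ that acts, we get pairwise disjoint sets, so $Q\ne\varnothing$. Clearly $Q$ is a $\Pi^0_1$ class.

If $\varphi_e$ is a sampler then $e$ acts, because $n$ changes only finitely often. A $p$ that does not survive has no extension in $Q$, so $Q[\varphi_e(n)]\le 2^{1-e}$. Each computable sampler has arbitrarily large indices $e$, and the lemma follows.
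\end{proof}

Fix this class $Q$ for the rest of the paper.

\begin{df}
A set $Z$ is \emph{weak} if $\inf_nQ[\mu_n]=0$ for each $Z$-computable sampler $(\mu_n)$.
\end{df}

Thus $\varnothing$ is weak. A weak set computes no infinite $H$ on which a member of $Q$ is constant, since such an $H$ computes a sampler of point masses with $Q[\mu_n]=1$ for all $n$.

\begin{lem}\label{random}
If $Z$ is weak, then $Z\oplus X$ is weak for almost every $X$.
\end{lem}
\begin{proof}
Otherwise there are a functional $\Phi$, a rational $\delta>0$, and a class $\mathcal G$ of positive measure such that for $X\in\mathcal G$, $\Phi^{Z\oplus X}$ is a sampler all of whose terms $\mu$ have $Q[\mu]\ge\delta$. By the Lebesgue density theorem, $\mathcal G$ has relative measure greater than $3/4$ in some cylinder $[\sigma]$.

Given $n$, use $Z$ to find finitely many incomparable strings $\tau$ extending $\sigma$, of total relative measure greater than $1/2$, such that each $\Phi^{Z\oplus\tau}(n)$ converges to an $n$-distribution. Let $\nu_n$ be the average of these distributions, weighted by the measures of the $[\tau]$. Those $\tau$ for which $[\tau]$ meets $\mathcal G$ have weight at least $1/4$. So $Q[\nu_n]\ge\delta/4$ for all $n$, and $Z$ is not weak.
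\end{proof}

\section{Some forcing}

A function $g:\omega\to\omega$ \emph{avoids} a set $W\subseteq\omega^2$ if $(n,g(n))\notin W$ for all $n$.

\begin{df}
A set $Y\ge_T Z$ is \emph{harmless over} $Z$ if for each computably enumerable (c.e.) set $W$, if $Y$ computes a function avoiding $W$ then so does $Z$.
\end{df}

This relation is reflexive and transitive.

\begin{lem}\label{harmless}
Let $Y$ be harmless over $Z$. If $Z$ computes no diagonally non-recursive function, then neither does $Y$. If $Z$ is weak, then so is $Y$.
\end{lem}
\begin{proof}
For the first claim let $W$ be the graph of $n\mapsto\varphi_n(n)$. For the second, given a rational $\delta>0$, let $W$ consist of the pairs $(n,\mu)$ such that $\mu$ is not an $n$-distribution or $Q[\mu]<\delta$. This set is c.e.\ because, by compactness, the set of $p$ with no extension in $Q$ is c.e.
\end{proof}

In the next lemma, the reader may think of the members of $L$ as satisfiable statements and of $x\to y$ as implication. Say that $x$ \emph{bounds} a string $\rho\in L^{<\omega}$ if $x\to\rho(i)$ for all $i<|\rho|$. Having a bound is then a c.e.\ certificate that the entries of $\rho$ can be satisfied together.

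\begin{lem}\label{forcing}
Let $\to$ be a reflexive, transitive, $Z$-c.e.\ relation on an infinite $Z$-computable set $L$. Suppose each infinite $Z$-c.e.\ subset of $L$ contains distinct $x,y$ with $x\to y$. Let $E_0\subseteq L^{<\omega}$ be a $Z$-c.e.\ set of strings, none of which has a bound. Then there is a $G\in L^\omega$ with infinite range and no prefix in $E_0$ such that $Z\oplus G$ is harmless over $Z$.
\end{lem}
\begin{proof}
If $\{y:x\to y\}$ is infinite for some $x$, let $G$ be a $Z$-computable enumeration of it. So assume that all these sets are finite.

A \emph{reservoir} is an infinite $Z$-c.e.\ set $U\subseteq L$ such that $x\in U$ whenever $x\to y$ and $y\in U$. If $U$ is a reservoir and $F\subseteq L$ is finite, then
\begin{equation}\label{trim}
U\setminus\{y:\exists x\in F\ (x\to y)\}\text{ is a reservoir disjoint from }F.
\end{equation}
A \emph{condition} is a triple $(\sigma,U,E)$, where $\sigma\in L^{<\omega}$, $U$ is a reservoir, $E\subseteq L^{<\omega}$ is $Z$-c.e.\ and closed under extensions, and
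$$\sigma\rho\notin E\text{ whenever $\rho$ is bounded by a member of }U.$$
In particular $\sigma\notin E$. A condition $(\sigma',U',E')$ extends $(\sigma,U,E)$ if $\sigma'$ extends $\sigma$ and $E'\supseteq E$. We start with the empty string, the reservoir $L$, and the set of all extensions of members of $E_0$. We build a sequence of successive extensions and let $G$ be the union of their first coordinates. Then $G$ has no prefix in any set $E$ that occurs in the sequence.

A given bounded string need not yield an extension. The following claim, whose proof is in the spirit of Baumgartner's proof of Hindman's theorem \cite{Baum}, finds one that does.

\medskip\noindent\emph{Claim.} Let $(\sigma,U,E)$ be a condition and let $S\subseteq L^{<\omega}$ be $Z$-c.e. If infinitely many $x\in U$ bound a member of $S$, then there is a condition $(\sigma\rho,U',E)$ with $\rho\in S$.

\medskip
To see this, let $V_0$ be the reservoir of all $x\in U$ that bound a member of $S$, and let
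$$T_\rho=\{x\in L: x\text{ bounds some $\tau$ with }\sigma\rho\tau\in E\}.$$
The sets $T_\rho$ are uniformly $Z$-c.e. Suppose $V\cap T_\rho$ is finite for some reservoir $V$ and some $\rho\in S$. Then (\ref{trim}) gives a reservoir $U'$ disjoint from $T_\rho$, and we are done.

Otherwise $V\cap T_\rho$ is a reservoir for every reservoir $V$ and every $\rho\in S$. So we can $Z$-computably choose distinct $x_0,x_1,\ldots$ and strings $\rho_j\in S$ such that $x_j$ bounds $\rho_j$ and
$$x_j\in V_0\cap T_{\rho_0}\cap\cdots\cap T_{\rho_{j-1}}.$$
By hypothesis there are $i<j$ with $x_i\to x_j$ or $x_j\to x_i$. Let $\tau$ witness that $x_j\in T_{\rho_i}$. One of $x_i,x_j$ bounds both $\rho_i$ and $\tau$, and so bounds $\rho_i\tau$. But it belongs to $U$, and $\sigma\rho_i\tau\in E$. This contradiction proves the Claim.

\medskip
Applying the Claim to the strings of length one whose entry does not occur in $\sigma$, we can enlarge the range of $G$. We do so infinitely often.

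It remains to treat each functional $\Phi$ and each c.e.\ set $W$ that no $Z$-computable function avoids. Let $(\sigma,U,E)$ be the current condition, and let
$$S=\{\rho:\exists n\ [\Phi^{Z\oplus\sigma\rho}(n)\text{ converges and }(n,\Phi^{Z\oplus\sigma\rho}(n))\in W]\}.$$
If infinitely many $x\in U$ bound a member of $S$, the Claim gives an extension ensuring that $\Phi^{Z\oplus G}$ does not avoid $W$. If not, (\ref{trim}) gives a reservoir $U'\subseteq U$ none of whose members bounds a member of $S$. Then there is an $n$ such that $\Phi^{Z\oplus\sigma\rho}(n)$ diverges for all $\rho$ bounded by members of $U'$. Indeed, otherwise $Z$ could compute a function avoiding $W$ by searching for such computations. Now
$$\bigl(\sigma,\ U',\ E\cup\{\tau:\Phi^{Z\oplus\tau}(n)\text{ converges}\}\bigr)$$
is a condition, and it ensures that $\Phi^{Z\oplus G}$ is not total.
\end{proof}

\section{Some universal algebra}

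See \cite{BKW} for background. In this section $A$ is a finite \emph{idempotent} algebra, meaning that each of its operations satisfies $t(x,\ldots,x)=x$. Operations act coordinatewise on powers of $A$. A \emph{subuniverse} is a nonempty subset closed under the operations; by idempotence, singletons are subuniverses. The algebra is \emph{simple} if it has exactly two congruences.

A \emph{weak near-unanimity} (WNU) operation is one of arity at least $2$ that satisfies
$$w(y,x,\ldots,x)=w(x,y,x,\ldots,x)=\cdots=w(x,\ldots,x,y).$$
A \emph{WNU pair} consists of WNU operations $v,w$ of arities $3$ and $4$ with $v(y,x,x)=w(y,x,x,x)$. Having such term operations passes to subalgebras and quotients.

A subuniverse $B$ of $A$ is \emph{$3$-absorbing} if there is a term operation $t$ with $t(a,b,c)\in B$ whenever at least two of the three arguments lie in $B$. A relation $R\subseteq A^2$ is \emph{subdirect} if both its projections equal $A$. It is \emph{linked} if it is connected as a bipartite graph between two copies of $A$.

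We use two known theorems. The first is the Absorption Theorem of Barto and Kozik \cite{BK12}, in the ternary form that comes from Zhuk's work.

\begin{thm}[\cite{ZhukS,BBBKZ}]\label{absorption}
Suppose $A$ has a WNU term operation and $A^2$ has a proper subuniverse that is subdirect and linked. Then $A$ has a proper $3$-absorbing subuniverse.
\end{thm}

\begin{thm}[\cite{BJ,MM} for (1); \cite{Val,KKVW} for (2)]\label{divisor}
\mbox{}
\begin{enumerate}
\item[(1)] If $A$ has no WNU term operation, then some subalgebra of $A$ has a two-element quotient all of whose operations are projections.
\item[(2)] If $A$ has no WNU pair of term operations, then some subalgebra of $A$ has a quotient $M$, with $|M|\ge2$, carrying an abelian group structure for which all operations of $M$ are group homomorphisms $M^n\to M$.
\end{enumerate}
\end{thm}

The next lemma is a variant of results in \cite{BBBKZ}. We include the short proof.

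\begin{lem}\label{latin}
Suppose $A$ is simple, has a WNU term operation, and has no proper $3$-absorbing subuniverse. Let $n\ge2$, and let $R$ be a proper subuniverse of $A^n$ whose projection to any $n-1$ coordinates is all of $A^{n-1}$. Then in $R$ each coordinate is a function of the others. If $A$ has a WNU pair of term operations, then $n=2$.
\end{lem}
\begin{proof}
First let $n=2$. Lying in the same component of the bipartite graph $R$ is a congruence on each copy of $A$. By Theorem \ref{absorption}, $R$ is not linked, so both congruences are equality. Thus $R$ is the graph of a bijection.

In general, fixing all but two coordinates of $R$ leaves a subdirect subuniverse of $A^2$, which is therefore $A^2$ or the graph of a bijection. For $a\in A^{n-1}$ let $N(a)$ be the number of $b$ with $(a,b)\in R$. If $N(a)>1$, it follows that $N(a')=|A|$ for each $a'$ that differs from $a$ in at most one place. Repeating this gives $R=A^n$, which is false. So $N(a)=1$ for all $a$, and the same argument applies to the other coordinates.

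Now suppose $n\ge3$ and $v,w$ is a WNU pair. Fixing all but three coordinates of $R$, we get the graph of a homomorphism $(x,y)\mapsto x\cdot y$ from $A^2$ to $A$ that is bijective in each argument. Fix $e\in A$. By idempotence, $\alpha(x)=x\cdot e$ and $\beta(y)=e\cdot y$ are automorphisms of $A$. So $x+y=\alpha^{-1}(x)\cdot\beta^{-1}(y)$ is a homomorphism that is bijective in each argument and has $0=e\cdot e$ as a two-sided identity. Given $a\in A$, let $u=v(a,0,0)=w(a,0,0,0)$. Applying $v$ to
$$(a,a,a)=\bigl((a,0,0)+(0,a,0)\bigr)+(0,0,a)$$
gives $a=(u+u)+u$. In the same way $w$ gives $a=((u+u)+u)+u$. Hence $a=a+u$, so $u=0$, and so $a=0$. This contradicts $|A|\ge2$.
\end{proof}

We can now combine the algebra with the previous two sections. The use of absorption to divide the proof into cases follows the practice of \cite{BK12,Zhuk}.

\begin{lem}\label{step}
Suppose $|A|\ge2$ and $A$ has a WNU term operation. Let $P$ be a subuniverse of $A^\omega$ that is a $\Pi^0_1(Z)$ class. Call an infinite set $H$ \emph{reducing} if some $f\in P$ maps $H$ into a proper subuniverse of $A$. Then at least one of the following holds.
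\begin{enumerate}
\item[(i)] Some $Y$ that is harmless over $Z$ computes a reducing set.
\item[(ii)] For almost every $X$, $Z\oplus X$ computes a reducing set.
\end{enumerate}
If $A$ has a WNU pair of term operations, then (i) holds.
\end{lem}
\begin{proof}
We may assume $A$ is simple. Indeed, let $\theta$ be a maximal proper congruence. The image of $P$ in $(A/\theta)^\omega$ is a $\Pi^0_1(Z)$ subuniverse by compactness, and a reducing set for it is reducing for $P$.

Below, $B$, $B'$ and $B''$ range over the proper subuniverses of $A$. Each set $\{x:\forall f\in P\ f(x)\in B\}$ is $Z$-c.e. If one of them is infinite, then $Z$ computes a reducing set. So assume they are all finite. Then there is a cofinite set $L$ such that $\{f(x):f\in P\}=A$ for all $x\in L$.

A \emph{$(B,B')$-arrow} is a pair $(x,y)$ of distinct members of $L$ such that each $f\in P$ with $f(x)\in B$ has $f(y)\in B'$. This is a $Z$-c.e.\ property. Consider the finitely many pairs $(B,B')$ in turn. If $L$ has an infinite $Z$-c.e.\ subset with no $(B,B')$-arrow, replace $L$ by an infinite $Z$-computable subset with no such arrow. Afterwards, write $B\leadsto B'$ if $L$ contains a $(B,B')$-arrow. In that case every infinite $Z$-c.e.\ subset of $L$ contains one.

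The relation $\leadsto$ is transitive. For if $B\leadsto B'\leadsto B''$, then $Z$ can enumerate infinitely many pairwise disjoint $(B,B')$-arrows $(x_i,y_i)$. Some $(y_i,y_j)$ is a $(B',B'')$-arrow, and then $(x_i,y_j)$ is a $(B,B'')$-arrow.

\medskip\noindent\emph{Case 1: $B\leadsto B$ for some $B$.} For $x,y\in L$, let $x\to y$ mean that $x=y$ or $(x,y)$ is a $(B,B)$-arrow. Let $E_0$ be the $Z$-c.e.\ set of strings in $L^{<\omega}$ whose range no member of $P$ maps into $B$. No string in $E_0$ has a bound $x$, because some $f\in P$ has $f(x)\in B$. Take $G$ from Lemma \ref{forcing}. By compactness some $f\in P$ maps the range of $G$ into $B$. Since $G$ computes an infinite subset of its range, (i) holds.

\medskip
In the remaining cases we assume that Case 1 fails, so that $\leadsto$ has no cycles.

\medskip\noindent\emph{Case 2: $A$ has a proper $3$-absorbing subuniverse.} Choose such a $B$, with witness $t$, so that $B\leadsto B'$ for no $3$-absorbing $B'$. For distinct $x,y\in L$ consider the subuniverse
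$$C=\{f(y):f\in P,\ f(x)\in B\}.$$
It is $3$-absorbing. Indeed, given $a_1,a_2,a_3\in A$, at least two of them in $C$, choose $f_i\in P$ with $f_i(y)=a_i$, and with $f_i(x)\in B$ when $a_i\in C$. Then $t(f_1,f_2,f_3)$ witnesses that $t(a_1,a_2,a_3)\in C$. By the choice of $B$ we must have $C=A$. Hence any two members of $L$ are mapped into $B$ by a single member of $P$.

The same follows for every finite $F\subseteq L$, by induction on $|F|\ge3$. Take distinct $x_1,x_2,x_3\in F$ and $f_i\in P$ mapping $F\setminus\{x_i\}$ into $B$; then $t(f_1,f_2,f_3)$ maps $F$ into $B$. By compactness $L$ is reducing, and (i) holds with $Y=Z$.

\medskip\noindent\emph{Case 3: $A$ has no proper $3$-absorbing subuniverse.} Call a finite set $F\subseteq L$ \emph{independent} if $P$ projects onto $A^F$, and \emph{dependent} otherwise. Singletons are independent, and Lemma \ref{latin} applies to the projection of $P$ on any minimal dependent set. A dependent pair would give a bijection $\pi$ of $A$ with $\{a\}\leadsto\{\pi(a)\}$ for all $a$, and hence a cycle. So all pairs are independent.

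By compactness, an infinite set whose finite subsets are independent is reducing. If $A$ has a WNU pair, then by Lemma \ref{latin} there are no dependent sets at all. So $L$ is reducing and (i) holds.

In general, let $F$ be independent with $|F|=n$. Call $x\in L$ \emph{bad} for $F$ if $x\in F$ or $F\cup\{x\}$ is dependent. Every dependent subset of $F\cup\{x\}$ contains $x$. So by Lemma \ref{latin}, for each bad $x$ there is a $g:A^F\to A$ with $f(x)=g(f\upharpoonright F)$ for all $f\in P$. Distinct $x$ have distinct $g$, since pairs are independent. Thus at most $b_n=|A|^{|A|^n}$ elements are bad for $F$.

Use the bits of $X$ to choose $x_0,x_1,\ldots$ independently, with $x_n$ uniform among the first $2^{b_n+n+2}$ members of $L$. With probability at least $1-\sum_n2^{-n-2}=1/2$, no $x_n$ is bad for $\{x_0,\ldots,x_{n-1}\}$. In that event $\{x_n:n<\omega\}$ is reducing, and $Z\oplus X$ computes an infinite subset of it. The zero-one law gives (ii).
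\end{proof}

\begin{thm}\label{basis}
Let $P$ be a subuniverse of $A^\omega$ that is a $\Pi^0_1(Z)$ class. Say that $Y\ge_TZ$ \emph{solves} $P$ if $Y$ computes an infinite set on which some member of $P$ is constant.
\begin{enumerate}
\item[(1)] If $A$ has a WNU term operation and $Z$ is weak, then some weak $Y$ solves $P$.
\item[(2)] If $A$ has a WNU pair of term operations, then some $Y$ that is harmless over $Z$ solves $P$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. By Lemma \ref{step}, some $Y_0\ge_TZ$ computes an infinite set $H$ that a member of $P$ maps into a proper subuniverse $B$. In (1) we can take $Y_0$ weak, by Lemmas \ref{random} and \ref{harmless}. In (2) we can take it harmless over $Z$. Now
$$\{f\upharpoonright H: f\in P,\ f(H)\subseteq B\}$$
is a $\Pi^0_1(Y_0)$ subuniverse of $B^H$. Identify $H$ with $\omega$ and apply the induction hypothesis to $B$ and $Y_0$.
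\end{proof}

\section{Homogeneous sets}

Let $\D$ be a structure consisting of a finite nonempty set $D$ and finitely many relations on $D$. A \emph{constraint} is an expression $R(x_1,\ldots,x_m)$, where $R$ is a relation of $\D$ and the variables $x_i$ are natural numbers.

\begin{df}\label{rcsp}
An \emph{instance} of $\D$ is a sequence of constraints (blank entries are allowed), each finite part of which is satisfied by some assignment of values in $D$. A set $H$ is \emph{homogeneous} for the instance if for each $n$, the first $n$ constraints are satisfied by an assignment that is constant on $H\cap[0,n)$. The principle $\RCSP(\D)$ states that for each instance of $\D$, each infinite set $L$ has an infinite homogeneous subset.
\end{df}

Since $D$ is a fixed finite set, RCA$_0$ proves that the same constant value can be used for all $n$. The set $L$ serves to distinguish the variables of interest from auxiliary ones, as in the localized principles of \cite{BPS}. Clearly $\RCSP(K_2)$ implies RCOLOR$_2$.

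A \emph{polymorphism} of $\D$ is an operation on $D$ under which all relations of $\D$ are closed. We use the following characterizations, which the reader may take as definitions.
\begin{itemize}
\item $\D$ has \emph{bounded width} iff it has a WNU pair of polymorphisms \cite{BK14,KKVW}.
\item $\D$ has \emph{width $1$} iff there is a map $s$ from the nonempty subsets of $D$ to $D$ with this property: whenever a nonempty subset $S$ of a relation $R$ of $\D$ has projections $S_1,\ldots,S_m$, we have $(s(S_1),\ldots,s(S_m))\in R$ \cite{FV,DP}.
\end{itemize}

We recall a standard reduction \cite{BKW}. Each $\D$ is homomorphically equivalent to a \emph{core}, a structure all of whose endomorphisms are automorphisms. Passing to the core changes neither the instances nor their homogeneous sets. It also does not affect width $1$, or the existence of WNU polymorphisms and WNU pairs. \emph{So in the proofs below we assume that $\D$ is a core, and let $A$ be the algebra on $D$ of all idempotent polymorphisms.} Composing a WNU polymorphism $w$ with the inverse of the automorphism $x\mapsto w(x,\ldots,x)$ makes it idempotent, and the same works for a WNU pair. Hence $A$ has such operations iff $\D$ does.

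\begin{thm}\label{models}
\mbox{}
\begin{enumerate}
\item[(1)] There is an $\omega$-model of $\mathrm{RCA}_0+\mathrm{WWKL}$ in which RWKL fails and $\RCSP(\D)$ holds for every $\D$ with a WNU polymorphism.
\item[(2)] There is an $\omega$-model of $\mathrm{RCA}_0$ that contains no diagonally non-recursive function, and in which $\RCSP(\D)$ holds for every $\D$ of bounded width.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $Z$ computes an instance of $\D$ and an infinite set $L$. By compactness, the restrictions to $L$ of the assignments satisfying the whole instance form a $\Pi^0_1(Z)$ subuniverse of $A^L$. So Theorem \ref{basis} supplies homogeneous subsets of $L$.

For (1), build a chain $\varnothing=Z_0\le_TZ_1\le_T\cdots$ of weak sets. At even steps, join a set that is Martin-L\"of random relative to the current one, using Lemma \ref{random}. At odd steps use Theorem \ref{basis}(1). Arrange that for each $\D$ with a WNU polymorphism, each instance and infinite set $L$ computable from some $Z_n$ are eventually treated. The Turing ideal generated by the chain satisfies WWKL and the required principles. It contains no infinite set on which a member of $Q$ is constant, so RWKL fails for a computable tree whose paths form $Q$.

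For (2), omit the random sets, and use Theorem \ref{basis}(2) and Lemma \ref{harmless}.
\end{proof}

For the converses we adapt the usual gadget reductions to infinite instances.

\begin{lem}\label{gadget}
Let $h$ be a homomorphism from a subalgebra $C$ of $A$ onto an algebra $M$. Let $\mathbb M$ be a structure on $M$ whose finitely many relations are subuniverses of powers of $M$. Then $\mathrm{RCA}_0$ proves $\RCSP(\D)\to\RCSP(\mathbb M)$.
\end{lem}
\begin{proof}
Let $I$ be an instance of $\mathbb M$, with variables renamed so that infinitely many fresh ones are available outside $L$. Replace each relation by its preimage under $h$, and require each of the original variables to lie in $C$. The new relations are subuniverses of powers of $A$. By Geiger's theorem \cite{Geiger}, each is defined by an existentially quantified conjunction of relations of $\D$, equalities, and conditions $x=d$ with $d\in D$. Substitute these definitions, using fresh variables for the quantified ones. Add variables $z_d$ for $d\in D$, impose $R(z_{d_1},\ldots,z_{d_m})$ for each tuple $(d_1,\ldots,d_m)$ in each relation $R$ of $\D$, and replace $x=d$ by $x=z_d$. Call the resulting finitely satisfiable sequence $I_1$.

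Under any assignment satisfying the constraints on the $z_d$, the map sending $d$ to the value of $z_d$ is an automorphism of $\D$. Composing the assignment with its inverse, and then with $h$, shows that each subset of $L$ that is homogeneous for $I_1$ is homogeneous for $I$.

It remains to remove the equalities. Let $I_2$ enumerate all constraints obtained from the non-equality constraints of $I_1$ by replacing variables with variables linked to them by chains of equalities in $I_1$. Each finite part of $I_2$ follows from a finite part of $I_1$, so $I_2$ is an instance of $\D$. Let $H$ be homogeneous for $I_2$, and let $J$ be a finite part of $I_1$. Take an assignment that is constant on $H\cap[0,n)$ and satisfies the part of $I_2$ derived from $J$. In each class of variables equated by $J$ choose a representative, from $H\cap[0,n)$ if possible, and give the whole class its value. The new assignment satisfies $J$ and is constant on $H\cap[0,n)$. So $H$ is homogeneous for $I_1$.
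\end{proof}

The next lemma uses familiar codings; compare \cite{BPS,Flood,PateyS}.

\begin{lem}\label{hard}
Over $\mathrm{RCA}_0$, RWKL implies $\RCSP(\D)$. If $\D$ has no WNU polymorphism, then $\RCSP(\D)$ implies RWKL. If $\D$ does not have bounded width, then $\RCSP(\D)$ implies DNR.
\end{lem}
\begin{proof}
Given an instance, a set $L$, and $d\in D$, form a tree as follows. A binary string of length $n$ is in the tree if it records which of the first $n$ members of $L$ get the value $d$ under some assignment satisfying the first $n$ constraints. RWKL gives an infinite $H\subseteq L$ on which the value can consistently be always $d$, or never $d$. In the first case we are done. In the second, interleave the conditions $x\ne d$ for $x\in H$ with the constraints, and repeat with $H$ and another $d$. This ends after at most $|D|$ steps.

Suppose $\D$ has no WNU polymorphism. Projections preserve all relations, so Theorem \ref{divisor}(1) and Lemma \ref{gadget} give the principle for Boolean clauses with at most three literals. Given an infinite binary tree $T$, write for each $\sigma\notin T$ the clause $(x_0,\ldots,x_{|\sigma|-1})\ne\sigma$, and split it into clauses of at most three literals using fresh variables. An infinite homogeneous subset of $L=\{x_i:i<\omega\}$ gives the set that RWKL requires.

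Suppose $\D$ does not have bounded width. Theorem \ref{divisor}(2) and Lemma \ref{gadget} give the principle for the relations $x+y=z$ and $x=c$ over some nontrivial finite abelian group $M$. Fix an oracle $X$, and let $L$ be the set of even numbers. Whenever $\varphi^X_e(e)$ converges to the code of a pair $(F_e,d)$, where $F_e\subseteq L$, $|F_e|=2^e$ and $d\in M$, choose $c\ne2^ed$ and require the variables in $F_e$ to sum to $c$. Fresh odd variables hold the partial sums. Each $F_e$ has a member outside $\bigcup_{i<e}F_i$, so any finitely many of these equations can be solved in order of increasing $e$. Let $H\subseteq L$ be infinite and homogeneous with value $d$. Let $g(e)$ code the pair consisting of the set of the first $2^e$ members of $H$, and $d$. Then $g(e)\ne\varphi_e^X(e)$ for all $e$.
\end{proof}

\begin{lem}\label{width1}
If $\D$ has width $1$, then $\mathrm{RCA}_0$ proves $\RCSP(\D)$. Otherwise $\RCSP(\D)$ fails in the $\omega$-model of computable sets.
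\end{lem}
\begin{proof}
Let $s$ witness width $1$. Given an instance and $L$, let $D_n(x)$ be the set of values of $x$ under assignments satisfying the first $n$ constraints. These sets decrease with $n$, and $x\mapsto s(D_n(x))$ satisfies the first $n$ constraints. Choose a minimal $C\subseteq D$ for which the $\Sigma^0_1$ property ``$x\in L$ and $\exists n\ D_n(x)\subseteq C$'' holds of unboundedly many $x$. There is an infinite set $H$ of such $x$. After removing an initial segment of $H$, minimality gives that each $x\in H$ has $D_n(x)=C$ for all large $n$. By $\Sigma^0_1$ bounding, this holds simultaneously on each finite part of $H$. So $H$ is homogeneous with value $s(C)$.

Now suppose $\D$ does not have width $1$. List the subuniverses of $A$ as $C_1,\ldots,C_N$. For each $d\in C_1\times\cdots\times C_N$ there is a subuniverse $R_d$ of some $A^m$, with projections $C_{i_1},\ldots,C_{i_m}$, that does not contain $(d_{i_1},\ldots,d_{i_m})$. Indeed, suppose some $d$ has no such relation, and let $s(S)=d_i$, where $C_i$ is the subuniverse generated by $S$. A nonempty subset of a relation $R$ of $\D$ generates a subuniverse contained in $R$, whose projections are generated by the projections of that subset. So $s$ would witness width $1$.

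We build a computable instance on variables $x_{r,i}$, where $r<\omega$ and $1\le i\le N$. We call $r$ a \emph{row}, and require $x_{r,i}\in C_i$. Rows are grouped into components, initially singletons. Number the pairs $(e,d)$. The $j$th pair acts at most once. It acts when the $e$th c.e.\ set $W_e$ is seen to contain rows $r_1,\ldots,r_m$ in distinct components, none of which contains a row less than $j$. It then imposes $R_d(x_{r_1,i_1},\ldots,x_{r_m,i_m})$ and merges these components.

At each stage, each $x_{r,i}$ takes every value in $C_i$ under some solution of its component. This is preserved by a merger: solve the old component of $r$, extend the resulting value of the variable it contributes to $R_d$ to a tuple in $R_d$, and solve the other old components accordingly. So the constraints are finitely satisfiable. The component of row $r$ is changed only by pairs numbered at most $r$, so all components stay finite. Hence $(e,d)$ acts whenever $W_e$ is infinite.

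Suppose $\RCSP(\D)$ holds in the computable sets. By Lemma \ref{gadget}, so does the principle for the relations $C_i$, $R_d$ and the singletons. Apply it for $i=1,\ldots,N$ in turn to the variables $x_{r,i}$ of the rows that remain, each time recording the value $d_i$ obtained by singleton constraints. We get an infinite computable set $W_e$ of rows and a tuple $d$ such that the conditions $x_{r,i}=d_i$, for all $r\in W_e$ and all $i$, are consistent with the instance. This contradicts the action of $(e,d)$.
\end{proof}

\begin{thm}\label{Main}
Let $\D$ be any finite structure.
\begin{enumerate}
\item[(1)] $\mathrm{RCA}_0$ proves $\RCSP(\D)$ iff $\D$ has width $1$.
\item[(2)] $\mathrm{RCA}_0+\RCSP(\D)$ proves DNR iff $\D$ does not have bounded width.
\item[(3)] $\mathrm{RCA}_0+\RCSP(\D)$ proves RWKL iff $\D$ has no WNU polymorphism. In that case the two principles are equivalent.
\end{enumerate}
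Each failure of provability is witnessed by an $\omega$-model.
\end{thm}
\begin{proof}
Part (1) is Lemma \ref{width1}. Parts (2) and (3) follow from Theorem \ref{models} and Lemma \ref{hard}.
\end{proof}

\begin{cor}
Over $\mathrm{RCA}_0$, $\mathrm{RCOLOR}_2$ does not imply DNR, and $\mathrm{RCOLOR}_2+\mathrm{WWKL}$ does not imply RWKL. Every computable infinite bipartite graph has an infinite homogeneous set that computes no infinite subset of a Martin-L\"of random set.
\end{cor}
\begin{proof}
The majority operation $v$ on $\{0,1\}$ is a polymorphism of $K_2$, and it forms a WNU pair with $w(x,y,z,u)=v(x,y,z)$. So RCOLOR$_2$ holds in both models of Theorem \ref{models}. The second contains no infinite subset of a Martin-L\"of random set, since each such subset computes a diagonally non-recursive function \cite{KH,GM}.
\end{proof}

The same proof applies to $2$-satisfiability. Theorem \ref{Main} does not say that the principles within each of the two middle classes are equivalent. In particular, we do not know whether RCOLOR$_2$ implies the principle for $2$-satisfiability.

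\end{document}
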